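# Cooperative MSR codes with polynomial sub-packetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cooperative MSR code repairs $h\ge2$ simultaneous node failures with the least possible communication. At every fixed rate above $1/2$, all known nontrivial constructions have sub-packetization at least exponential in the length $n$. We show that polynomial sub-packetization suffices, and for optimal-access codes we determine its order. For fixed $h$ and rate $R>1/2$, with all surviving nodes helping, the minimum is $\Theta(n^{\lfloor 1/(1-R)\rfloor+1})$. For arbitrary parameters, with $d$ helpers and $s=d-k+h$, we obtain sub-packetization $s^{O(hn/s)}$. For two failures we obtain this with optimal access, where the best previous exponent was quadratic in $n$.

## 1. Introduction

### The problem

An $(n,k,\ell)$ MDS array code over a field $K$ is a linear code of dimension $k\ell$ whose codewords $(c_1,\dots,c_n)\in(K^\ell)^n$ are determined by any $k$ of the nodes $c_j$. The number $\ell$ is the *sub-packetization*. Throughout, $h\ge2$, $k<d\le n-h$, and
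$$r=n-k,\qquad \sigma=d-k,\qquad s=\sigma+h .$$

The code is an *$(h,d)$ cooperative MSR code* if every set $F$ of $h$ failed nodes can be repaired in two rounds:

1. Each $i\in F$ downloads $\ell/s$ symbols from each of $d$ arbitrarily chosen helpers outside $F$.
2. Each $i\in F$ sends $\ell/s$ symbols, computed from its download, to each other member of $F$.

Each $i\in F$ must then be able to recover $c_i$. This traffic meets the cut-set bound [2, 3]. The code has *optimal access* if the helpers send stored symbols unchanged.

Ye and Barg [3] asked how small $\ell$ can be. For optimal-access codes the question is stated as open again in [8].

### Previous results

For $n\ge 2k-1$ and sufficiently large $d$, one can take $\ell=s$ [9]. At higher rates, the main general constructions are these.

| Construction | $\ell$ | Optimal access |
|---|---|---|
| Ye–Barg [3] | $(s\sigma^{h-1})^{\binom nh}$ | no |
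| Ye [4] | $s(\sigma+1)^n$ | no |
| Zhang–Li–Hu [5] | $s(\sigma+1)^{\lceil n/2\rceil}$ | no |
| Zhang–Zhang–Wang [6] | $s^{\binom nh}$ | yes |
| Zhang–Xu–Liu [8], extending [7] | $s^{\binom nh-\lfloor n/s\rfloor(\binom sh-1)}$ | yes |

For optimal access with $d=n-h$, Wang, Zhang and Hu [10] proved
$$\ell\ \ge\ (r/h)^{\min\left\{\lfloor (k-1)/h\rfloor,\ \lceil \lfloor (n-1)/h\rfloor h/r\rceil\right\}}. \tag{1}$$
At a fixed rate $R$, the optimal-access minimum was therefore known only to lie between $\Omega(n^{\lceil 1/(1-R)\rceil})$ and $n^{O(n^h)}$.

### New results

**Theorem 1.** Fix $h\ge2$ and a rational $R\in(1/2,1)$. As $n\to\infty$ with $k=Rn$, the least sub-packetization of an optimal-access $(h,n-h)$ cooperative MSR code, over all finite fields, is
$$\Theta\big(n^{\lfloor 1/(1-R)\rfloor+1}\big).$$

For one failure at rate $(t-1)/t$, the optimum is $r^t$ [1, 11]. At these rates, for $t\ge3$, a second failure thus costs a factor $\Theta(n)$. Any fixed number of further failures costs only a constant factor.

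The upper bound in Theorem 1 is a case of the next result, which also allows fewer helpers and linearly many failures.

**Theorem 2.** For every integer $T\ge2$ and every $\eta\in(0,1/2]$ there is a constant $C$ with the following property. If $n\le(1-\eta)T\sigma$ and $\sigma\ge Ch$, there is an optimal-access $(h,d)$ cooperative MSR code with $\ell\le Ch^C\sigma^T$.

The last two theorems also cover small redundancy.

**Theorem 3.** If $\sigma\ge h$, there is an $(h,d)$ cooperative MSR code with
$$\ell\le s^{h+2}(\sigma+1)^{2en/\lfloor\sigma/h\rfloor}.$$

For fixed $h$ and $\sigma\ge11h$, this improves on [5] by a factor exponential in $n$. Using [5] when $\sigma<h$, we get $\ell\le s^{O(hn/s)}$ for all parameters.

**Theorem 4.** For $h=2$ and all $n,k,d$, there is an optimal-access cooperative MSR code with
$$\ell\le(\sigma+1)^{\lceil 8n/(\sigma+1)\rceil}e^{n/\sigma}.$$
Together with (1), this shows that the optimal-access minimum is $r^{\Theta(n/r)}$ when $d=n-2$ and $3\le r\le k$.

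All our codes exist over every finite field with more than $2n^23^n\ell$ elements, so a symbol needs $O(n+\log\ell)$ bits. As in [1], the coefficients come from an existence argument. The codes in the table are explicit and use much smaller fields.

### Method

We start from the idea of Sasidharan, Agarwal and Kumar [1], who treated a single failure. They take a parity-check matrix $H_{\rm MDS}\otimes I+\varepsilon E$, where $E$ consists of "shifted entries". The shifts of a node expose its missing symbols during its own repair, and they preserve the repair rows of every other node. The MDS property follows by evaluating determinants at $\varepsilon=0$.

We combine this with the exchange pattern of [3, 6], using the language of invariant subspaces from [12]. The new ingredient is the set of rows. In place of a Cartesian product, we use short records that mention only a few nodes, and a node's shifts delete that node from the record. Records that mention just one node can be shifted anywhere. This freedom compensates for leaving out the long records.

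## 2. From repair subspaces to codes

A *pair* $(F,i)$ always means an $h$-set $F\subseteq[n]$ and an element $i\in F$. Elements of $K^X$ are row vectors, and node contents are column vectors. We identify a subspace with a matrix whose rows are a basis of it. We use repeatedly that a nonzero polynomial of degree less than $|K|$ is nonzero at some point over $K$.

Let $X$ be a finite set of *rows*, with pairwise disjoint and possibly empty subsets $G_1,\dots,G_n$. The rows in $G_i$ are *private* to node $i$. Put $X'=X\setminus\bigcup_iG_i$. Suppose that every pair has a subspace
$$S_i^F=P_i^F\oplus B_i^F,\qquad P_i^F\subseteq K^{G_i},\quad B_i^F\subseteq K^{X'},$$
and that all $S_i^F$ have the same dimension $\beta\ge1$. Call a matrix $A$ *$i$-admissible* if $S_j^{F'}A\subseteq S_j^{F'}$ for every pair $(F',j)$ with $j\ne i$.

**Lemma 5.** Suppose $|X|\le s\beta$. Suppose also that for every pair $(F,i)$ there are $i$-admissible matrices $A_1,\dots,A_\sigma$ for which the map
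$$\bigoplus_{j\in F}S_j^F\oplus(B_i^F)^\sigma\to K^X,\qquad \big((y_j),(b_v)\big)\mapsto\sum_jy_j+\sum_vb_vA_v \tag{2}$$
is injective. Put $\ell=s\beta$. If $|K|>2n^23^n\ell$, there is an $(h,d)$ cooperative MSR code with sub-packetization $\ell$. It has optimal access if all $S_i^F$ are coordinate subspaces.

*Proof.* **Step 1: completion.** Add dummy rows until $|X|=\ell$, extending all vectors and matrices by zero. Fix $(F,i)$. The image of (2) has codimension
$$s\beta-h\beta-\sigma\dim B_i^F=\sigma\dim P_i^F .$$
The space $B_i^F$ vanishes on $G_i$, and so does every $S_j^{F'}$ with $j\neq i$. Hence the rows of $A_v$ indexed by $G_i$ can be changed freely without affecting (2) or admissibility. Choose them so that the $\sigma$ images of $P_i^F$ span a complement of the image of (2). Then
$$\text{the } \ell\times\ell \text{ matrix stacking } S_j^F\ (j\in F)\text{ and } S_i^FA_v\ (v\in[\sigma])\text{ is invertible.} \tag{3}$$

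**Step 2: one choice per node.** The $\sigma$-tuples of $i$-admissible matrices form a vector space. For each $F\ni i$, the determinant in (3) is a nonzero polynomial of degree at most $\ell$ on this space. The product over $F$ has degree at most $2^n\ell<|K|$. So a single admissible tuple $A_{i,1},\dots,A_{i,\sigma}$ satisfies (3) for all $F\ni i$.

**Step 3: the code.** Choose distinct $\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_\sigma\in K$. Define the code by
$$\sum_{j=1}^n\Big(\lambda_j^pI+\varepsilon\sum_{v=1}^\sigma\mu_v^pA_{j,v}\Big)c_j=0,\qquad 0\le p<r. \tag{4}$$
The code is MDS if every $r$ block columns form an invertible matrix. At $\varepsilon=0$, each such matrix is a Vandermonde matrix tensored with $I$. Its determinant is therefore a nonzero polynomial in $\varepsilon$.

Fix $(F,i)$ and a set of $d$ helpers, and write $S=S_i^F$. For $j\ne i$, admissibility gives matrices $Q_{j,v}$ with $SA_{j,v}=Q_{j,v}S$. Put $y_j=Sc_j$ and $z_v=\varepsilon SA_{i,v}c_i$. Multiplying (4) by $S$ gives
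$$\lambda_i^py_i+\sum_{j\ne i}\Big(\lambda_j^pI+\varepsilon\sum_v\mu_v^pQ_{j,v}\Big)y_j+\sum_v\mu_v^pz_v=0,\qquad 0\le p<r .$$
Node $i$ downloads $y_j$ from each helper $j$. This leaves $(n-d)+\sigma=r$ unknown blocks. At $\varepsilon=0$ their coefficient matrix is again a Vandermonde matrix tensored with $I$, so its determinant is a nonzero polynomial in $\varepsilon$.

There are at most $2^n+n3^n$ determinants in all, each of degree at most $r\ell$. By the bound on $|K|$, some $\varepsilon\ne0$ is a root of none of them.

With this $\varepsilon$, node $i$ learns in the first round all $S_i^FA_{i,v}c_i$ and all $S_i^Fc_j$. In the second round it sends $S_i^Fc_j$ to each other $j\in F$ and receives $S_j^Fc_i$. By (3), it recovers $c_i$. Every message has $\beta=\ell/s$ symbols. If $S_i^F$ is a coordinate subspace, the helpers send stored symbols. ∎

We identify coordinate subspaces with subsets of $X$. Call $(x,y)\in X^2$ an *$i$-shift* if $x\in S_j^{F'}$ implies $y\in S_j^{F'}$ for every pair $(F',j)$ with $j\ne i$.

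**Corollary 6.** Suppose that sets $S_i^F\subseteq G_i\cup X'$, all of size $\beta\ge 1$, satisfy:

- **(a)** For each $F$, the sets $S_i^F$ with $i\in F$ are disjoint.
- **(b)** For each $(F,i)$ there is an injection $\psi:(S_i^F\setminus G_i)\times[\sigma]\to X\setminus\bigcup_{j\in F}S_j^F$ such that every $(x,\psi(x,v))$ is an $i$-shift.
- **(c)** $|X|\le s\beta$.

Then there is an optimal-access $(h,d)$ cooperative MSR code with $\ell=s\beta$.

*Proof.* Let $A_v$ send the unit vector at $x\in S_i^F\setminus G_i$ to the unit vector at $\psi(x,v)$, and send all other unit vectors to zero. Apply Lemma 5. ∎

**Example.** Let $\mathcal B$ be a family of $s$-subsets of $[n]$ such that every $h$-set $F$ lies in some $B(F)\in\mathcal B$. Take $X=\prod_{B\in\mathcal B}B$, with no private rows, and put $S_i^F=\{x:x_{B(F)}=i\}$. Let $\psi(x,v)$ replace $x_{B(F)}$ by the $v$-th element of $B(F)\setminus F$. Corollary 6 gives $\ell=s^{|\mathcal B|}$.

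This is the direct analogue of [1]. The exponent in [8] corresponds to taking $\lfloor n/s\rfloor$ disjoint blocks and one more block for each remaining $h$-set. However, every cover has $|\mathcal B|\ge(n/s)^h$. To reach the optimal exponent we use private rows.

## 3. Optimal access at constant rate: proof of Theorem 2

Set
$$L=T+\lceil(2T+1)/\eta\rceil,\qquad \Lambda=Le^{2T},\qquad a=\lceil 8L\Lambda\rceil h,$$
$$m=\lceil(1-\eta)a\rceil,\qquad b=\lceil\sigma T/a\rceil .$$
By taking $C$ large we may assume $\sigma\ge4\Lambda a$. Then
$$n\le mb\le ab\le2\sigma T,\qquad \frac{Lh}{m}\le\frac1{4\Lambda},\qquad 1-\frac1{4\Lambda}\le\frac{\sigma T}{ab}\le1. \tag{5}$$
Add dummy node names until there are $mb$ names, and partition them into $m$ *classes* of size $b$.

**Rows.** Put $\tau_u=\min(u,T)$. A *word* of length $u$ is a sequence of $u$ distinct classes, together with one *named* node in each of its first $\tau_u$ classes. Define multiplicities by $M_L=1$ and
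$$M_{u-1}=\begin{cases}\sigma uM_u,&1\le u\le T,\\ aM_u,&T<u\le L.\end{cases}$$
Let $X$ consist of $M_u$ copies of each word of length $u$, for $1\le u\le L$. Let $G_i$ consist of the copies of the word of length one that names $i$.

For each $F$, fix a set $\Phi(F)$ of exactly $h$ classes whose union contains $F$. Let $S_i^F$ be the set of rows whose word names $i$ and contains no class of $\Phi(F)$ other than the class of $i$. This set avoids $G_j$ for $j\ne i$.

**Condition (a).** A word that names two members of $F$ contains two classes of $\Phi(F)$. So no row lies in two of the sets $S_i^F$, $i\in F$.

**Condition (b).** Take a word of length $u\ge2$ in $S_i^F$, and delete $i$ and its class. If $u>T$, name any node in the class that has moved into position $T$.

Passing from a copy of the old word to any copy of the new word is an $i$-shift. Indeed, every other named node stays named, and no class is added. The new word contains no class of $\Phi(F)$, so it lies outside $\bigcup_{j\in F}S_j^F$.

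Group the words by their *core*, meaning the result of the deletion before any new node is named. Different cores have disjoint sets of targets. For a fixed core there are two cases.

- If $u\le T$, there are $u$ source words and one target word, and $\sigma uM_u=M_{u-1}$.
- If $u>T$, there are $T$ source words and $b$ target words, and $\sigma TM_u\le abM_u=bM_{u-1}$.

In both cases there are at least $\sigma$ times as many target rows as source rows. Thus $\psi$ exists.

**Condition (c).** Write $(m)_u=m(m-1)\cdots(m-u+1)$, and put
$$N_u=M_u(m)_ub^{\tau_u}\qquad(0\le u\le L).$$
Then $|X|=N_1+\dots+N_L$. By (5) and the definition of $m$,
$$\frac{N_u}{N_{u-1}}=\frac{(m-u+1)b}{\sigma u}\le\frac{2T}u\quad(u\le T),\qquad \frac{N_u}{N_{u-1}}=\frac{m-u+1}a\le1-\eta\quad(u>T).$$
Hence $N_u\le e^{2T}N_0$ for all $u$, and
$$\Sigma:=\sum_{u=0}^{L-1}N_u\le\Lambda N_0,\qquad N_L\le e^{2T-\eta(L-T)}N_0\le N_0/2. \tag{6}$$

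The number of rows of length $u$ in $S_i^F$ is
$$\beta_u=\tau_uM_u(m-h)_{u-1}b^{\tau_u-1}.$$
So $\beta=\sum_{u=1}^L\beta_u$ does not depend on $(F,i)$. Moreover,
$$\frac{\sigma\beta_u}{N_{u-1}}=\frac{(m-h)_{u-1}}{(m)_{u-1}}\cdot\begin{cases}1,&u\le T,\\ \sigma T/(ab),&u>T.\end{cases}$$
The first factor is the probability that $u-1$ random distinct classes avoid $h$ given classes. By the union bound it is at least $1-Lh/m$. By (5), the whole ratio lies in $[1-\frac1{2\Lambda},1]$. Summing over $u$ and using (6),
$$\sigma\beta\ \ge\ \Sigma-\frac{\Sigma}{2\Lambda}\ \ge\ \Sigma-\frac{N_0}2\ \ge\ \Sigma-N_0+N_L=|X| .$$
This proves (c).

Corollary 6 now gives a code with
$$\ell=s\beta\le2\sigma\beta\le2\Sigma\le2\Lambda N_0=2\Lambda\,T!\,a^{L-T}\sigma^T .$$
Since $L$, $\Lambda$ and $a/h$ depend only on $T$ and $\eta$, Theorem 2 follows. ∎

## 4. The matching lower bound: proof of Theorem 1

Consider an optimal-access code with $d=n-h$ and $k>h$, so that $s=r$. For $j\notin F$, let $U_j^F\subseteq K^\ell$ be the coordinate subspace of all positions that node $j$ sends during the repair of $F$. Its dimension is at most $h\ell/r$.

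The next lemma is due to Wang, Zhang and Hu [10], extending [11, 12]. We include a short proof.

**Lemma 7.** Each $U_j^F$ has dimension exactly $h\ell/r$. If $F_1,\dots,F_p$ are pairwise disjoint $h$-sets, $ph<k$, and $j$ lies in none of them, then
$$\dim\bigcap_{v=1}^pU_j^{F_v}\le(h/r)^p\ell .$$

*Proof.* By the MDS property, the dual code projects isomorphically onto any $r$ nodes. Let $D^F$ be the space of dual codewords $(y_j)$ with $y_j\in U_j^F$ for all $j\notin F$.

The downloaded symbols determine the failed nodes, so the projection $D^F\to(K^\ell)^F$ is onto. For any $r$-set $Q$ disjoint from $F$, the projection $D^F\to\bigoplus_{j\in Q}U_j^F$ is injective, and its target has dimension at most $h\ell$. Both projections are therefore isomorphisms. This gives the first claim.

It follows that $D=\bigcap_vD^{F_v}$ projects isomorphically onto $\bigoplus_{j\in Q}\bigcap_vU_j^{F_v}$ for every $r$-set $Q$ outside $\bigcup_vF_v$. More than $r$ nodes lie outside this union. So $u_p=\dim\bigcap_vU_j^{F_v}$ is the same for all such nodes $j$, and $\dim D=ru_p$.

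Projection onto $F_p$ embeds $D$ in $\bigoplus_{i\in F_p}\bigcap_{v<p}U_i^{F_v}$. Thus $ru_p\le hu_{p-1}$, where $u_0=\ell$. The second claim follows by induction. ∎

We combine this with a theorem of Erdős [13]:

> For fixed $h,t$ and all sufficiently large $N$, a family of $h$-subsets of $[N]$ with no $t+1$ pairwise disjoint members has at most $\binom Nh-\binom{N-t}h$ members.

**Lower bound.** Let $t=\lfloor1/(1-R)\rfloor\ge2$ and $N=n-1$, with $n$ large. Suppose that $\ell<(r/h)^{t+1}$.

For each position $x\in[\ell]$, consider the family of $h$-sets $F\subseteq[N]$ for which node $n$ sends position $x$. By Lemma 7, this family has no $t+1$ pairwise disjoint members. Also by Lemma 7, its density among all $h$-subsets of $[N]$, averaged over $x$, is $h/r$. Erdős's theorem gives $h/r\le1-\binom{N-t}h/\binom Nh$, that is,
$$\prod_{v=0}^{h-1}\Big(1-\frac t{N-v}\Big)\le1-\frac hr=\prod_{v=0}^{h-1}\Big(1-\frac1{r-v}\Big). \tag{7}$$
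All factors are positive. We show that (7) is false.

If $t=2$, then $R>1/2$ gives $N\ge2r$. So $(N-v)/t\ge r-v$ for all $v$, strictly at $v=1$. This contradicts (7).

If $t\ge3$, then $N\ge tr-1$ gives $(N-v)/t\ge r-(v+1)/3$. For $v\ge2$, each factor on the left of (7) is therefore at least the corresponding factor on the right. The first two factors on the left have product at least
$$\frac{(3r-4)(3r-5)}{(3r-1)(3r-2)}>\frac{r-2}r,$$
because $r(3r-4)(3r-5)-(r-2)(3r-1)(3r-2)=4$. The first two factors on the right have product $(r-2)/r$. This again contradicts (7).

Hence $\ell\ge(r/h)^{t+1}=\Omega(n^{t+1})$.

**Upper bound.** We have $n/\sigma\to1/(1-R)<t+1$. For large $n$, Theorem 2 applies with $T=t+1$ and a small fixed $\eta$. It gives $\ell=O(n^{t+1})$. ∎

Theorem 1 also holds for *centralized* repair, in which one repair center receives $h\ell/r$ stored symbols from each surviving node. The lower bound uses only this property, and a center can simulate cooperative repair.

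## 5. Arbitrary redundancy: proof of Theorem 3

We now use subspaces that are not coordinate subspaces. They mix several copies of one structure, an idea used by Ye [4]. Put
$$q=\sigma+1,\qquad\gamma=\lfloor\sigma/h\rfloor,\qquad g=\gamma+1\le q,\qquad L=\lceil en/\gamma\rceil .$$

### Dimensions

Define $\rho_1,\dots,\rho_h$ by $\rho_0=0$ and
$$(q+u)\rho_{u+1}+\gamma u\rho_u=g\qquad(0\le u<h). \tag{8}$$
We claim that
$$\frac g{q+gu}\le\rho_u\le\frac g{q+g(u-1)}\qquad(1\le u\le h). \tag{9}$$
This holds for $\rho_1=g/q$. If it holds for some $u<h$, then (8) gives
$$\frac{g(q+u-g)}{(q+u)(q+g(u-1))}\le\rho_{u+1}\le\frac g{q+gu}.$$
The left side is at least $g/(q+g(u+1))$ exactly when $g(u+1)\le q+2u$. This is true because $g(u+1)\le\gamma h+u+1\le q+u$. So (9) follows by induction.

By (9), $\rho_1\ge\dots\ge\rho_h>0$ and $u\rho_u\le1$. Let
$$w=q(q+1)\cdots(q+h-1)\le s^h .$$
By (8), every $w_u=\rho_uw$ is an integer.

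### Subspaces

A *type* is a vector $x\in\{0,1,\dots,q\}^n$ whose number $|x|$ of nonzero entries is at most $L$. Take $(q\gamma)^{L-|x|}$ *cells* of each type $x$. Let $Y^+$ be the set of all cells, and $Y$ the set of cells of nonzero type.

Set $X=Y\times[w]$, so that $K^X=K^Y\otimes K^w$. The private rows $G_i$ are those whose type has support $\{i\}$.

For each pair $(F,j)$ and each $a\in[q]$ we will choose an invertible $w\times w$ matrix $\Gamma^F_{j,a}$. Let $W^F_{j,a}(u)$ be the span of its first $w_u$ rows. Then
$$W^F_{j,a}(1)\supseteq\dots\supseteq W^F_{j,a}(h).$$
Let $|x|_F$ be the number of nonzero entries of $x$ in positions from $F$. Writing $\mathbf e_y$ for the unit vector of a cell $y$, define
$$S_j^F=\bigoplus_{\substack{y\text{ of type }x\\ x_j\ne0}}\mathbf e_y\otimes W^F_{j,x_j}(|x|_F).$$
This space splits as required in Section 2. By symmetry, its dimension $\beta$ does not depend on $(F,j)$.

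Suppose a cell $y\in Y$ has type $x$ with $x_i\neq0$, and the type of $y'\in Y$ agrees with $x$ outside position $i$. Consider the map $\mathbf e_y\otimes\xi\mapsto\mathbf e_{y'}\otimes\xi$, extended by zero on the other cells. This map is $i$-admissible. Indeed, it preserves $x_j$ for $j\ne i$ and does not increase any $|x|_{F'}$, and the spaces $W$ are nested. Linear combinations of such maps are also $i$-admissible.

### Blocks

Fix $(F,i)$ and omit the superscript $F$. Write $x[a]$ for $x$ with its $i$-th entry replaced by $a$.

For each type $x$ with $x_i=0$ and $|x|<L$, split the cells of types $x,x[1],\dots,x[q]$ into *blocks*. Each block has $q\gamma$ cells of type $x$ and one cell of each type $x[a]$, so it has $qg$ cells. The blocks cover all of $Y^+$ except the *top cells*, which are those with $x_i=0$ and $|x|=L$.

Consider one block. Let $J=\{j\in F:x_j\ne0\}$ and $u=|J|<h$. On this block, the dimensions of the $S_j$ ($j\in F$) and of $\sigma$ further copies of $S_i$ add up to
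$$q\gamma\,uw_u+q\,uw_{u+1}+q^2w_{u+1}=qgw, \tag{10}$$
by (8). This equals the dimension of the block.

### Injectivity

Consider a block with $x\ne0$. Let $E_0$ be the span of its cells of type $x$. Let $\mathbf e_1,\dots,\mathbf e_q$ be the unit vectors of its cells of types $x[1],\dots,x[q]$, and let $E_1$ be their span. On this block define
$$(\mathbf e_a\otimes\xi)A_v=f_{a,v}\otimes\xi,\qquad (E_0\otimes K^w)A_v=0,$$
where the vectors $f_{a,v}\in E_0\oplus E_1$ have indeterminate entries. Let $A_v$ vanish outside these blocks. For all values of the indeterminates, $A_v$ is $i$-admissible.

The map (2) is then a direct sum of maps on the blocks with $x\ne0$, on the top cells, and on $G_i$. On $G_i$ it is the inclusion of $P_i$, which is injective.

On a top cell of type $x$, injectivity means that the $u=|x|_F$ spaces $W_{j,x_j}(u)$ are independent. Since $uw_u\le w$, this is ensured by the nonvanishing of a nonzero minor in the entries of the matrices $\Gamma$.

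On a block, use the rows of the matrices $\Gamma$ as spanning vectors. By (10), the map is given by a square matrix.

**Claim.** Its determinant is a nonzero polynomial in the entries of the matrices $\Gamma$ and the vectors $f$.

*Proof.* It suffices to find one specialization of the matrices $\Gamma$ for which it is nonzero. Let the first $w_u$ rows of the matrices $\Gamma_{j,x_j}$, $j\in J$, be $uw_u$ distinct unit vectors. Let $U\subseteq[w]$ be the set of their indices. Let $U'\subseteq U$ be the indices coming from the first $w_{u+1}$ rows of these matrices. If $u=0$, both sets are empty.

Form a list in which every element of $[w]\setminus U$ occurs $g$ times consecutively, and every element of $U\setminus U'$ occurs once. By (8), its length is
$$g(w-uw_u)+u(w_u-w_{u+1})=qw_{u+1}.$$
Deal the list cyclically to the labels $a=1,\dots,q$. Since $g\le q$, each label receives $w_{u+1}$ distinct indices. Use the corresponding unit vectors as the first $w_{u+1}$ rows of $\Gamma_{i,a}$.

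The matrix now splits according to the index $c\in[w]$. The vectors of $E_0\oplus E_1$ that occur at index $c$ are:

- for $c\in U'$, all unit vectors of $E_0\oplus E_1$;
- for $c\in U\setminus U'$, all unit vectors of $E_0$, together with $\mathbf e_a,f_{a,1},\dots,f_{a,\sigma}$ for one label $a$;
- for $c\notin U$, the vectors $\mathbf e_a,f_{a,1},\dots,f_{a,\sigma}$ for $g$ distinct labels $a$.

Each case gives $qg$ vectors in a space of dimension $qg$, consisting of distinct unit vectors and distinct indeterminate vectors. Each determinant is thus a nonzero polynomial, and so is their product. ∎

For a fixed $F$, multiply the block determinants and top-cell minors for all $i\in F$, together with all $\det\Gamma_{j,a}$. The product is a nonzero polynomial of degree at most $3h|X|$. We show next that $|X|\le\ell$, so this degree is less than $|K|$. Choosing a point where the product is nonzero makes (2) injective for every $i\in F$.

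### Size

Sum (10) over all blocks, now including those with $x=0$. Each top cell contributes between $0$ and $w$ to $\sum_{j\in F}\dim S_j+\sigma\dim S_i=s\beta$. If there are $\nu$ top cells, then
$$w(|Y^+|-\nu)\le s\beta\le w|Y^+| .$$
By the choice of $L$,
$$\nu\le\binom nLq^L\le(en/L)^Lq^L\le(q\gamma)^L=|Y^+|-|Y| .$$
Hence $|X|=w|Y|\le s\beta$, and Lemma 5 applies. Finally,
$$\ell\le w|Y^+|\le s^h(q\gamma)^L(1+1/\gamma)^n\le s^h\,q\gamma\,\big(e^{1/e}q\gamma\big)^{en/\gamma}\le s^{h+2}q^{2en/\gamma}.$$
The last step uses $e^{1/e}<2$ and $\gamma\le q/2$. This proves Theorem 3. ∎

**Remark.** Alrabiah and Guruswami [14] proved that a linearly repaired single-failure MSR code of dimension $k'$ and redundancy $r'\ge2$, with all survivors helping, has sub-packetization at least $e^{(k'-1)/(4r')}$.

Suppose $h\mid s$. Puncture a linearly repaired cooperative MSR code to $d+h$ nodes, shorten it so that $h$ divides its dimension, and merge the nodes in groups of $h$. The result is such a code with $k'=\lfloor k/h\rfloor$, $r'=s/h$ and sub-packetization $h\ell$. Therefore $h\ell\ge e^{(k-2h)/(4s)}$. At high rate, exponential dependence on $n/s$ is thus unavoidable in Theorem 3.

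## 6. Two failures with optimal access: proof of Theorem 4

Let $q=\sigma+1$ and $L=\lceil8n/q\rceil$. A type is now a vector $x\in\mathbb Z_{\ge0}^n$ with $|x|=\sum_jx_j\le L$. Let $X$ contain $q^{L-|x|}$ rows of each nonzero type $x$. Let $G_i$ consist of the rows whose type has support $\{i\}$. Define
$$S_i^{\{i,j\}}=\{\text{rows whose type satisfies }x_i>x_j\}.$$
These sets have a common size $\beta$, avoid the private rows of other nodes, and satisfy condition (a) of Corollary 6.

**Condition (b).** Fix $i\ne j$, and call a type *tied* if $x_i=x_j$. For a tied type $x$, consider the rows whose type is obtained by strictly increasing $x_i$. Their number is
$$\sum_{v=1}^{L-|x|}q^{L-|x|-v}=\frac{q^{L-|x|}-1}\sigma. \tag{11}$$
As $x$ ranges over the tied types, these groups of rows partition $S_i^{\{i,j\}}$. The group for $x=0$ is $G_i$.

For $x\ne0$, (11) lets us map $\sigma$ copies of the group injectively into the rows of type $x$. Those rows lie outside both repair sets. This map only decreases the $i$-th entry, so it preserves every inequality $x_{j'}>x_{j''}$ with $j'\ne i$. It therefore consists of $i$-shifts.

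**Condition (c).** Let $\nu\le\binom{n+L}L$ be the number of tied types. The tied rows of $X$ number $|X|-2\beta$. Summing (11) over the tied types gives $\sigma\beta=|X|-2\beta+q^L-\nu$, that is,
$$s\beta=|X|+q^L-\nu .$$
Put $z=3/(2q)\le3/4$. Then $1-z\ge e^{-2z}$ and $\binom{n+L}Lz^L(1-z)^n\le1$. Since $8\ln(3/2)>3$,
$$\nu\le q^L(2/3)^Le^{3n/q}\le q^L .$$
Thus $|X|\le s\beta$. Corollary 6 gives a code with
$$\ell\le|X|+q^L\le q^L(1-1/q)^{-n}\le q^Le^{n/\sigma}.$$
This proves Theorem 4. ∎

## 7. What remains open

The constants in Theorem 2 are large, and we have not given explicit coefficients over small fields. Without optimal access, the exact exponent is unknown, as it is for a single failure. For fixed redundancy and $h\ge3$, we do not know whether optimal access is possible with $\ell=2^{O(n)}$.
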